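\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qt}{\widetilde{\mathcal{Q}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
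\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Twisted Yangians as deformed modules]{Twisted Yangians as deformed modules over quantum affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra, every involution and every level, we construct a compatible pair of maps over the quantum affine vertex algebra. Its regular deformed modules are exactly the modules for the corresponding twisted Yangian. At the critical level, the braiding maps are the identity on the tensor square of the quantum Feigin--Frenkel center, and this property characterizes the center. This extends, and in part corrects, results of Bagnoli and Ko\v{z}i\'{c}.
\end{abstract}

\maketitle

\section{Introduction}

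The search for vertex algebra counterparts of quantum groups began with I. Frenkel and Jing \cite{FJ}. For the double Yangians of classical types, such counterparts are the quantum affine vertex algebras of Etingof and Kazhdan \cite{EK}; see also \cite{BJK,JKMY,Li}. To bring Yangians and their coideal subalgebras into this theory, Bagnoli and Ko\v{z}i\'{c} \cite{BK} introduced {\em deformed modules}. A quantum vertex algebra $V$ is equipped with a {\em compatible pair} $(\mu,\nu)$ of maps on $V\ot V$, and the module map obeys the {\em $\mu$-commutativity} and the {\em $\nu$-associativity},
\begin{align}
Y_W(z_1)\big(1\ot Y_W(z_2)\big)\,\mu(a\ot b)&=Y_W(b,z_2)\,Y_W(a,z_1),\label{comm}\\
Y_W(a,z_2+z_0)\,Y_W(b,z_2)&=Y_W\big(Y(z_0)\,\nu(a\ot b),z_2\big).\label{assoc}
\end{align}

Two pairs are given in \cite{BK}. The first one, $(\sigma,\rho)$, exists in types $A$--$D$, and the Yangians are among its deformed modules. The second one is given for $\gl_N$ at the critical level, and \cite[Thm. 6.1]{BK} states that the reflection algebra $\B(N,0)$ of Molev and Ragoucy \cite{MR} is a deformed module for it. By \eqref{comm}, fixed points of $\mu$ produce commuting operators. One therefore wants the braiding maps to be trivial on $\z\ot\z$, where $\z$ is the {\em quantum Feigin--Frenkel center}, i.e. the center of $V$ at the critical level. This is proved in \cite{BK} for $\sigma$ in types $A$ and $B$, by means of explicit generators of $\z$. For $\sigma$ in types $C$ and $D$, and for the second pair, only some families of fixed points are found there. The later papers \cite{BJK2,BK2,BKZ} concern the trigonometric and elliptic $R$-matrices of type $A$.

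We remove the restrictions on the type, the involution and the level, and we treat the whole center. Below, $\V^c(\g)$ is the Etingof--Kazhdan quantum vertex algebra built from the universal $R$-matrix of the Yangian. The vector $s=\tr T^+(0)\in\V^c(\g)$ is the character of any nontrivial finite-dimensional irreducible representation of the Yangian.

\begin{mthm}
Let $\g$ be a complex simple Lie algebra, $\theta$ an automorphism of $\g$ with $\theta^2=1$, and $c\in\CC$. There exists a compatible pair $(\mu,\nu)$ on $\V^c(\g)$, in the sense of Definition \ref{def_pair}, with the following properties.
\begin{enumerate}
\item The $h$-adically completed twisted Yangian $\B$ of $(\g,\theta)$ is a $(\mu,\nu)$-deformed module, and its module map $Y_\B$ is injective.
\item Topologically free $\B$-modules are the same as regular $(\mu,\nu)$-deformed modules.
\item At the critical level, the maps $\mu,\nu,\sigma,\rho$ and the braiding $\Sc$ of $\V^c(\g)$ are the identity on $\z\ot\z$. Moreover, for every vector $w$,
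$$
w\in\z\iff\mu(s\ot w)=s\ot w\iff[Y_\B(s,z_1),Y_\B(w,z_2)]=0.
$$
\end{enumerate}
The same statements hold with the Yangian in place of $\B$ and $(\sigma,\rho)$ in place of $(\mu,\nu)$.
\end{mthm}

Our pair differs from the one in \cite{BK} even in type $A$, and a change is necessary. The formulas in \cite[Lemma 4.5 and Thm. 6.1]{BK} have poles in $h$, so they do not define $\CC[[h]]$-linear maps on the vacuum module. In addition, the braiding map given by them is not the identity on $\z\ot\z$. Both defects disappear when the module map is multiplied by a solution of the dual reflection equation. In exchange, we allow $\mu$ to have a pole at $z_1=0$, which the {\em singularity constraint} of \cite{BK} excludes. All other axioms are kept. We also show that the construction of \cite{BK}, with the singularity constraint, is valid for all $\g$, $\theta$ and $c$ over a certain subalgebra of $\V^c(\g)$. We do not know whether a pair as in the Main Theorem can satisfy this constraint on $\V^c(\g)$ itself.

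Several ideas are borrowed. The use of the dual reflection equation is due to Sklyanin \cite{S}; for Hopf algebraic versions see \cite{DKM,Mu}. The passage from traces to central elements goes back to \cite{RS}. Lemma \ref{lem_int} follows Enriquez and Halbout \cite{EH}. Universal $K$-matrices for twisted Yangians are constructed in \cite{UK}, and we claim no novelty for their existence. We include a short proof of the version we need, in which obstructions are removed by a symmetry, as in \cite{Dr2,DS}. The map $Y_\B$ is a quantum analogue of a construction of Vicedo and Young \cite{VY}, and the description of $\z$ through one vector is in the spirit of \cite{Ry}. Quantum vertex algebras are attached to double Yangians of all types in a different way in \cite{KL}.

Sections \ref{sec2} and \ref{sec3} contain preliminaries and definitions. The pairs are constructed in Section \ref{sec4}. Parts (1) and (2) of the Main Theorem are proved in Section \ref{sec5} and part (3) in Section \ref{sec6}. Section \ref{sec7} treats the classical types, including $\gl_N$, and compares our maps with those of \cite{BK}.

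\section{Preliminaries}\label{sec2}

\subsection{The Yangian and its universal $R$-matrix}
Fix a nondegenerate invariant bilinear form on $\g$, with Casimir tensor $\Omega$. Define $\kappa$ by requiring that the Casimir element act on $\g$ as $4\kappa$. The Yangian $\Y$ \cite{Dr1} is a graded Hopf algebra, free over $\CC[h]$ with $\deg h=1$, such that $\Y/h\Y=U(\g[t])$. It is generated by primitive elements $\xi\in\g$ of degree $0$ and lifts $J(\xi)$ of $\xi t$ of degree $1$, with
$$
\Delta J(\xi)=J(\xi)\ot1+1\ot J(\xi)-\tfrac h2[\xi\ot1,\Omega],\qquad S(J(\xi))=-J(\xi)-h\kappa\xi .
$$
We denote the counit by $\epsilon$. Let $\partial$ be the derivation given by $\partial\xi=0$ and $\partial J(\xi)=\xi$. It is also a coderivation. Set
$$
\tau_z=e^{z\partial},\qquad\Delta_z=(\tau_z\ot1)\Delta,\qquad\Delta^{\op}_z=(\tau_z\ot1)\Delta^{\op},\qquad\omega=S\tau_{-h\kappa}.
$$
Then $S^2=\tau_{2h\kappa}$. The map $\omega$ is an involutive algebra and coalgebra anti-automorphism, equal to $-1$ on the generators.

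By \cite[Thm. 3]{Dr1} (see \cite{GTW,W}, where $\hbar=-h$), there is a unique $\R(z)\in1+z^{-1}\Y^{\ot2}[[z^{-1}]]$ such that
\begin{gather}
\R(z)\Delta_z(y)=\Delta_z^{\op}(y)\R(z)\quad\text{for all }y\in\Y,\label{R1}\\
(\Delta\ot1)\R(z)=\R_{13}(z)\R_{23}(z),\qquad(1\ot\Delta)\R(z)=\R_{13}(z)\R_{12}(z).\label{R2}
\end{gather}
Its coefficient of $z^{-d}$ has degree $d$. It satisfies the Yang--Baxter equation and
\begin{gather}
\R_{21}(-z)=\R(z)^{-1},\qquad(\tau_u\ot\tau_v)\R(z)=\R(z+u-v),\label{R3}\\
\R(z)\equiv1-\frac{h\,\Omega}{z+t_1-t_2}\mod h^2.\label{R4}
\end{gather}
By \eqref{R2}, we have $(S\ot1)\R=\R^{-1}$ and $(S\ot S)\R=\R$, while $(1\ot S)\R$ is the inverse of $\R$ in $\Y\ot\Y^{\op}$. As $S^2=\tau_{2h\kappa}$, this gives the crossing symmetry:
\begin{equation}\label{cross}
\R(z-2h\kappa)^{-1}\ \text{ is the inverse of }\R(z)\text{ in }\Y\ot\Y^{\op}.
\end{equation}

\subsection{The dual Yangian}
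Let $\delta_n=(1-\epsilon)^{\ot n}\Delta^{(n)}$, where $\Delta^{(n)}$ is the iterated coproduct with $n$ factors. The {\em Drinfeld--Gavarini subalgebra} $\Y'$ consists of all $y\in\Y$ such that $\delta_n(y)\in h^n\Y^{\ot n}$ for all $n$. We use the following facts from \cite{G}, \cite[App. A]{FT} and \cite[Sect. 5, 6]{W}.

The graded Hopf subalgebra $\Y'$ has a $\CC[h]$-basis of ordered monomials in the elements $h\tilde\xi_i$, where the $\tilde\xi_i$ are suitable homogeneous lifts of a basis of $\g[t]$. The same construction applied to $\Y^{\ot k}$ gives $\Y'^{\ot k}$. The algebra $A=\Y'/h\Y'$ is commutative. If $\m$ is its augmentation ideal, then division by $h$ identifies $\m/\m^2$ with $\g[t]$.

The {\em dual Yangian} $V$ consists of the $\CC[h]$-linear maps $a\colon\Y'\to\CC[[h]]$ such that $a(\Y'_d)\to0$ in the $h$-adic topology as $d\to\infty$. It is a topologically free $\CC[[h]]$-algebra, whose product is the transpose of $\Delta$ and whose unit is $\vac=\epsilon$. The quotient $V/hV$ is the graded dual of $A$; we call its grading the {\em weight}. It is the enveloping algebra of the Lie algebra $\mathfrak a\cong t^{-1}\g[t^{-1}]$, the graded dual of $\m/\m^2$.

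For $\xi\in\g$, let $\xi_r\in\mathfrak a$ be the functional $\eta t^k\mapsto-\delta_{rk}(\xi,\eta)$, of weight $r+1$. The elements $\xi_0$ generate $V/hV$. We extend each $a\in V$ to a map $\Y\to\CC((h))$, and we denote by $D$ the transpose of $\partial$. Tensor products involving $V$ are $h$-adically completed.

Fix a nontrivial finite-dimensional irreducible representation of $\Y/(h-1)\Y$, and let $\pi\colon\Y\to\ndo\CC^N[h]$ be the corresponding graded homomorphism. Put
$$
T^+(u)=\pi\tau_u\in\ndo\CC^N\ot V[[u]],\qquad s=\tr T^+(0),\qquad L(z)=(\pi\ot1)\R(z).
$$
By \eqref{R4}, the coefficients of the entries of $h^{-1}(L(z)-1)$ generate $\Y/h\Y$. Hence they generate the graded algebra $\Y$.

\subsection{Integral operators}
Let $\Oc$ be the algebra generated by the rational functions $z_i^{-1}$ and $(z_i\pm z_j)^{-1}$, $i\neq j$, and let $\Oc_d$ be its component of homogeneity $-d$. A {\em series} over $H=\Y^{\ot k}$ is a formal sum $\sum_{d\geqslant0}X_d$ with $X_d\in H_d\ot_\CC\Oc_d$. An example is $\R(z_1-z_2+hc)$. An identity between series is an identity of rational functions in each degree, so it can be checked after any expansion.

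An {\em operator} on $H$ is a sum $1+\sum_{d\geqslant1}E_d$, where $E_d$ is a $\CC[h]$-linear endomorphism of degree $d$ with coefficients in $\Oc_d$. It is {\em integral} if all $E_d$ preserve $H'=\Y'^{\ot k}$. The operators form a group and the integral ones form a subgroup. For an integral operator and $a\in V^{\ot k}$ we have $a\circ E_d\to0$. Hence the operator has a transpose $V^{\ot k}\to V^{\ot k}\ot\Oc$. Modulo $h$, the transpose of $E_d$ lowers the weight by $d$.

We write $\check\sigma$ for an operator and $\sigma$ for its transpose. For objects depending on two tensor factors and on $z_1,z_2$, the subscripts $ij$ indicate the factors $i,j$ and the variables $z_i,z_j$.

\begin{lem}\label{lem_int}
Let $X(z)\equiv1\bmod h$ be a series over $H$, where $z$ is one of $z_i$, $z_i\pm z_j$. Suppose that each $\Delta^{(n)}X$ is a finite product of series which are congruent to $1$ modulo $h$ and involve at most two of the $n$ copies of $H$. Then
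\begin{enumerate}
\item[(a)] the coefficients of $h\log X$ lie in $H'$;
\item[(b)] conjugation by $X$ is an integral operator;
\item[(c)] for $\alpha\in\CC$, the coefficients of $X(z)X(z+h\alpha)^{-1}$ and $X(z+h\alpha)^{-1}X(z)$ lie in $H'$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Baker--Campbell--Hausdorff formula, $\Delta^{(n)}\log X$ is a sum of Lie monomials in the logarithms of the factors. A monomial of length $p$ is divisible by $h^p$. Elements of disjoint sets of copies of $H$ commute, so a nonzero monomial of length $p$ involves at most $p+1$ copies. The map $(1-\epsilon)^{\ot n}$ kills it unless it involves all $n$ copies. Thus $\delta_n(\log X)$ is divisible by $h^{n-1}$, which is (a).

Since $[H',H']\subset hH'$, the map $\operatorname{ad}\log X$ preserves $H'$, and (b) follows. By Taylor's formula, $b=\log X(z+h\alpha)-\log X(z)$ has coefficients in $H'$. So does every Lie monomial in $\log X(z)$ and $b$ which contains $b$. The Baker--Campbell--Hausdorff formula now gives (c).
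\end{proof}

By \eqref{R2}, the lemma applies to $\R(z)$, with $H=\Y^{\ot2}$.

\subsection{Products of $R$-matrices}\label{sec_order}
Suppose that a space carries commuting actions of $\Y$, indexed by labels $p$, each with a parameter $u_p$. Let $\R_{pq}$ be $\R(u_p-u_q)$ acting through the labels $p$ and $q$. Join two orderings $\mathbf p,\mathbf q$ of the labels by a shortest chain of adjacent transpositions. Attach $\R_{pq}$ to the step $\cdots pq\cdots\to\cdots qp\cdots$, and let $[\mathbf p\to\mathbf q]$ be the composition of these maps. By unitarity and the Yang--Baxter equation, it does not depend on the chain, and
\begin{equation}\label{groupoid}
[\mathbf q\to\mathbf r]\,[\mathbf p\to\mathbf q]=[\mathbf p\to\mathbf r].
\end{equation}
This holds for independent parameters, hence for every specialization at which the factors involved are defined.

\section{Deformed modules for $h$-adic quantum vertex algebras}\label{sec3}

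An {\em $h$-adic quantum vertex algebra} \cite{EK,Li} is a topologically free $\CC[[h]]$-module $V$ with a vector $\vac$ and maps $Y(z)\colon V\ot V\to V((z))$ and $\Sc(z)\colon V\ot V\to V\ot V\ot\CC((z))$, whose targets are $h$-adically completed. One requires that $Y(\vac,z)=1$ and $Y(a,z)\vac=a+zDa+\cdots$. The braiding $\Sc$ is a unitary solution of the Yang--Baxter equation which satisfies $[D\ot1,\Sc(z)]=-\frac{d}{dz}\Sc(z)$ and the hexagon identity
$$
\Sc(z_1)(Y(z_2)\ot1)=(Y(z_2)\ot1)\Sc_{23}(z_1)\Sc_{13}(z_1+z_2).
$$
Finally, one imposes the weak associativity and the $\Sc$-locality,
\begin{align*}
Y(a,z_0+z_2)Y(b,z_2)w&\sim Y(Y(a,z_0)b,z_2)w,\\
Y(z_1)(1\ot Y(z_2))\big(\Sc(z_1-z_2)(a\ot b)\ot w\big)&\sim Y(b,z_2)Y(a,z_1)w.
\end{align*}
Here $\sim$ means equality modulo any given $h^n$ after multiplication by a power of $z_0+z_2$, respectively by a power of $z_1-z_2$ independent of $w$. Negative powers of a binomial are expanded in nonnegative powers of its second term. The {\em center} of $V$ is $\{w: Y(a,z)w\in V[[z]]\text{ for all }a\}$.

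\begin{defn}\label{def_pair}
A {\em compatible pair} on $V$ consists of $\CC[[h]]$-linear maps $\mu,\nu\colon V\ot V\to V\ot V\ot\Oc$, depending on $z_1,z_2$, such that
$$
\mu_{12}\mu_{13}\mu_{23}=\mu_{23}\mu_{13}\mu_{12},\qquad\mu_{21}\mu_{12}=1,\qquad\Sc(z_1-z_2)\,\nu_{21}=\nu_{12}\,\mu_{12}.
$$
It satisfies the {\em singularity constraint} if $\mu$ has no pole at $z_1=0$.
\end{defn}

\begin{defn}\label{def_mod}
A {\em $(\mu,\nu)$-deformed module} is a topologically free $\CC[[h]]$-module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V\to(\ndo W)[[z^{\pm1}]]$ such that $Y_W(\vac,z)=1$, each $Y_W(a,z_1)Y_W(b,z_2)w$ lies in $W((z_1^{-1},z_2^{-1}))$ modulo every $h^n$, and \eqref{comm} and \eqref{assoc} hold. In \eqref{comm}, the coefficients of $\mu$ are expanded for $|z_2|>|z_1|$. In \eqref{assoc}, the map $\nu$ is taken at $z_1=z_2+z_0$.

If $V$ is the dual Yangian, we call $W$ {\em regular} when $Y_W(a,z)\in a(1)+z^{-1}(\ndo W)[[z^{-1}]]$ for all $a\in V$.
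\end{defn}

These are \cite[Defs. 3.1, 3.3 and 3.5]{BK} in the variables $z=z_1-z_2$ and $x=z_2$, for maps with rational coefficients and the $h$-adic topology. The one difference is that we have separated the singularity constraint from the other axioms. The remaining condition of \cite{BK}, namely $Y(z)\nu(a\ot b)\in V[x^{-1}][[z^{\pm1},h]]$, is automatic because $\Oc\subset\CC[x^{-1}]((z))$.

\section{Compatible braiding maps over $h$-adic quantum affine vertex algebras}\label{sec4}

\subsection{The algebra $\V^c(\g)$ and the pair $(\sigma,\rho)$}
From now on, $V$ is the dual Yangian and $z=z_1-z_2$. We write $y_1=y\ot1$ and $y_2=1\ot y'$ for arbitrary $y,y'\in\Y$. For $c\in\CC$, define operators on $\Y^{\ot2}$ by
\begin{equation}\label{sigmarho}
\check\sigma(y_1y_2)=\R(z)\,y_1y_2\,\R(z)^{-1},\qquad\check\rho(y_1y_2)=y_1\,\R(z+hc)^{-1}\,y_2\,\R(z).
\end{equation}
Both are integral by Lemma \ref{lem_int}, since
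$$
\check\rho(y_1y_2)=y_1\cdot\R(z+hc)^{-1}\R(z)\cdot\R(z)^{-1}y_2\R(z).
$$
Let $m(z)(a\ot b)=(e^{zD}a)b$ be the transpose of $\Delta_z$, and set
\begin{equation}\label{YS}
Y(z)=m(z)\rho(z)^{-1},\qquad\Sc(z)=\rho_{12}\,\sigma_{12}\,\rho_{21}^{-1}.
\end{equation}

\begin{thm}\label{thm_qva}
The quadruple $\V^c(\g)=(V,Y,\vac,\Sc)$ is an $h$-adic quantum vertex algebra, and $(\sigma,\rho)$ is a compatible pair on it.
\end{thm}

\begin{proof}
The map $\rho$ fixes $\vac\ot a$ and $a\ot\vac$, which gives the axioms for $\vac$. The relation between $D$ and $\Sc$ follows from \eqref{R3}. The conditions on $(\sigma,\rho)$ follow from \eqref{YS}, unitarity and the Yang--Baxter equation for $\R$.

For the remaining axioms we use Subsection \ref{sec_order}. Let $b\in\Y$ act on the $i$-th factor of $\Y^{\ot n}$ by $y\mapsto by$, with label $i$ and parameter $z_i$. Let it also act by $y\mapsto yS(b)$, with label $\bar i$ and parameter $z_i+hc$. In all orderings below $i$ precedes $\bar i$, so $\R_{i\bar i}$ never occurs. We have $\check\rho=\R_{\bar1\bar2}\R_{\bar12}$ and $\check\sigma=\R_{12}\R_{\bar2\bar1}$, that is,
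$$
\check\rho=[1\bar12\bar2\to12\bar2\bar1],\qquad\check\sigma=[12\bar2\bar1\to21\bar1\bar2],\qquad\check\Sc=[1\bar12\bar2\to2\bar21\bar1].
$$
By \eqref{groupoid}, the map $\Sc$ is a unitary solution of the Yang--Baxter equation.

Suppose that $\Delta_u$ splits the factor $j$ into factors $k,l$. By \eqref{R2} and \eqref{R3}, we have $\Delta_u[\mathbf p\to\mathbf q]=[\mathbf p'\to\mathbf q']\Delta_u$. Here the primes mean that $j$ is replaced by $kl$ and $\bar j$ by $\bar l\bar k$, with $z_k=z_j+u$ and $z_l=z_j$. Consequently, both sides of the hexagon identity are the transpose of
$$
[12\bar2\bar13\bar3\to3\bar31\bar12\bar2]\,(\Delta_{z_2}\ot1).
$$
The same rule and the identity $[123\bar3\bar2\bar1\to1\bar12\bar23\bar3]=\check\rho_{12}^{-1}\check\rho_{13}^{-1}\check\rho_{23}^{-1}$ give
\begin{align}
Y(z_1)(1\ot Y(z_2))&=m(z_1,z_2)\,\rho_{23}(z_2)^{-1}\rho_{13}(z_1)^{-1}\rho_{12}(z_1-z_2)^{-1},\label{YY}\\
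Y(z_2)(Y(z_0)\ot1)&=m(z_2+z_0,z_2)\,\rho_{23}(z_2)^{-1}\rho_{13}(z_2+z_0)^{-1}\rho_{12}(z_0)^{-1},\nonumber
\end{align}
where $m(z_1,z_2)(a\ot b\ot w)=(e^{z_1D}a)(e^{z_2D}b)w$. Modulo $h^n$, the map $\rho(z)^{-1}$ sends each vector to a polynomial in $z^{-1}$. The weak associativity follows.

Finally, \eqref{groupoid} gives $\rho_{23}^{-1}\rho_{13}^{-1}\sigma_{12}=\sigma_{12}\rho_{13}^{-1}\rho_{23}^{-1}$, and \eqref{R1} gives $m(z_1,z_2)\sigma_{12}=m(z_2,z_1)P_{12}$, where $P$ is the flip. By \eqref{YY}, both sides of the $\Sc$-locality are therefore equal to
$$
m(z_2,z_1)\,P_{12}\,\rho_{13}(z_1)^{-1}\rho_{23}(z_2)^{-1}\rho_{21}(z_2-z_1)^{-1}(a\ot b\ot w),
$$
with the two different expansions of $\rho_{21}(z_2-z_1)^{-1}(a\ot b)$. This proves the $\Sc$-locality.
\end{proof}

The {\em critical level} is $c=-2\kappa$. We denote the center of $\V^{-2\kappa}(\g)$ by $\z$.

\subsection{The pair $(\mu,\nu)$}
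Let $\theta$ be an automorphism of $\g$ with $\theta^2=1$. Drinfeld's defining relations are invariant under $\theta$ and under $J\mapsto-J$. Hence
$$
\phi(\xi)=\theta\xi,\qquad\phi(J(\xi))=-J(\theta\xi)
$$
defines an involutive automorphism of the algebra $\Y$. It reverses the coproduct, commutes with $\omega$ and anticommutes with $\partial$. The series $(\phi\ot\phi)\R(-z)^{-1}$ satisfies \eqref{R1} and \eqref{R2}, so $(\phi\ot\phi)\R(z)=\R_{21}(z)$ by uniqueness. Therefore $\Q(z)=(1\ot\phi)\R(z)$ satisfies
\begin{equation}\label{Q}
\begin{gathered}
\Q_{21}(z)=(\omega\ot\omega)\Q(z)=\Q(z),\qquad(\tau_u\ot\tau_v)\Q(z)=\Q(z+u+v),\\
(\Delta\ot1)\Q(z)=\Q_{13}(z)\Q_{23}(z),\qquad(1\ot\Delta)\Q(z)=\Q_{12}(z)\Q_{13}(z).
\end{gathered}
\end{equation}
The crossing symmetry \eqref{cross} holds for $\Q$ as well.

\begin{lem}\label{lem_K}
There exists a series $\K(x)\equiv1\bmod h$ over $\Y$ which commutes with $\g^\theta$ and satisfies
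$$
\Delta\K(x)=\K_1(x)\Q(2x)\K_2(x),\qquad\tau_u\K(x)=\K(x+u).
$$
\end{lem}

\begin{proof}
Suppose that $\K\equiv1\bmod h$ is an $\omega$-invariant series such that
$$
E=\Delta\K-\K_1\Q(2x)\K_2
$$
is divisible by $h^n$. For $n=1$ we can take $\K=1$. Let $e$ be the reduction of $h^{-n}E$ modulo $h$. Compute both sides of $(\Delta\ot1)\Delta\K=(1\ot\Delta)\Delta\K$ by means of \eqref{Q}. The terms free of $E$ agree, since $\K_2$ commutes with $\Q_{13}$. The remaining terms give
$$
(\Delta\ot1)e+e\ot1=(1\ot\Delta)e+1\ot e .
$$
By \cite[Prop. 2.2]{Dr2}, such a cocycle has the form $e=\lambda+df$, where $df=\Delta f-f\ot1-1\ot f$, the coefficients of $f$ lie in $U(\g[t])$, and those of $\lambda$ lie in $\Lambda^2\g[t]$.

The anti-automorphism $\varpi=(\omega\ot\omega)P$ fixes $E$, by \eqref{Q}. It sends $\lambda$ to $-\lambda$ and $df$ to $d(\omega f)$. Thus $e=\frac12(e+\varpi e)=df'$ with $f'=\frac12(f+\omega f)$. Subtract from $\K$ the product of $h^n$ and a homogeneous $\omega$-invariant lift of $f'$. This makes $E$ divisible by $h^{n+1}$. In the limit we obtain an $\omega$-invariant series with $E=0$.

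Let $\Xi$ be $(\partial-\frac d{dx})\K$, or $[\xi,\K]$ with $\xi\in\g^\theta$. In both cases $\omega\Xi=\Xi$ and $\Delta\Xi=\Xi_1\Q\K_2+\K_1\Q\,\Xi_2$. The lowest $h$-adic term of $\Xi$ is then primitive and $\omega$-invariant. As $\omega=-1$ on $\g[t]$, we conclude that $\Xi=0$.
\end{proof}

Iterating the coproduct, we see that Lemma \ref{lem_int} applies to $\Q$ and $\K$. Put $\K^+(x)=\K(x-h\kappa)^{-1}$. When the arguments are omitted, we mean
\begin{gather*}
\R=\R(z_1-z_2),\qquad\Q=\Q(z_1+z_2),\qquad\Qt=\Q(z_1+z_2-2h\kappa)^{-1},\\
\K_i=\K_i(z_i),\qquad\K_i^+=\K_i^+(z_i).
\end{gather*}
Then $\Delta_z\K(z_2)=\K_1\Q\K_2$ and $\Delta_z\K^+(z_2)=\K_2^+\Qt\K_1^+$. So \eqref{R1} yields the reflection equation and its dual,
\begin{equation}\label{RE}
\R\,\K_1\Q\K_2=\K_2\Q\K_1\,\R,\qquad\R\,\K_2^+\Qt\K_1^+=\K_1^+\Qt\K_2^+\,\R .
\end{equation}
Define
\begin{equation}\label{beta}
\check\beta(y_1y_2)=y_1\,(\K_1^+)^{-1}\,\Q\,y_2\,\Qt\,\K_1^+ .
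\end{equation}
Since $\Q y_2\Qt=(\Q y_2\Q^{-1})(\Q\Qt)$, this operator is integral by Lemma \ref{lem_int}. Set
$$
\mu=\beta_{12}\,\sigma_{12}\,\beta_{21}^{-1},\qquad\nu=\rho_{12}\,\beta_{12}^{-1}.
$$

\begin{thm}\label{thm_pair}
For every $c\in\CC$, the maps $\mu$ and $\nu$ form a compatible pair on $\V^c(\g)$.
\end{thm}

\begin{proof}
The unitarity of $\mu$ follows from that of $\sigma$. By \eqref{YS}, we have $\Sc\nu_{21}=\rho\sigma\beta_{21}^{-1}=\nu\mu$. It remains to prove the Yang--Baxter equation. We use the auxiliary operators
\begin{equation}\label{circ}
\check\beta^\circ(y_1y_2)=y_1\Q y_2,\qquad\check\mu^\circ=(\check\beta_{21}^\circ)^{-1}\check\sigma\,\check\beta^\circ,
\end{equation}
which need not be integral.

Replace the label $\bar i$ by a label $\hat i$, acting by $y\mapsto y\,\phi S(b)$, with parameter $-z_i$. We have $(\phi S\ot1)\R(-z_1-z_2)=\Q$ and $(\phi S\ot\phi S)\R(z_2-z_1)=\R^{-1}$. Hence
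$$
\check\beta^\circ=[1\hat12\hat2\to12\hat1\hat2],\qquad\check\sigma=[12\hat1\hat2\to21\hat2\hat1],\qquad\check\mu^\circ=[1\hat12\hat2\to2\hat21\hat1].
$$
By \eqref{groupoid}, the operator $\check\mu^\circ$ satisfies the Yang--Baxter equation.

Let $\Psi$ be the right multiplication by $\K_1^+\K_2^+$. For $X\in\Y^{\ot2}$, formula \eqref{beta} gives $\check\beta\Psi(X)=\check\beta^\circ(X)\K_2^+\Qt\K_1^+$. By the second equation in \eqref{RE},
$$
\check\sigma\check\beta\Psi(X)=\check\sigma\check\beta^\circ(X)\,\K_1^+\Qt\K_2^+=\check\beta^\circ_{21}\check\mu^\circ(X)\,\K_1^+\Qt\K_2^+=\check\beta_{21}\Psi\check\mu^\circ(X).
$$
In other words,
\begin{equation}\label{gauge}
\check\mu=\Psi\,\check\mu^\circ\,\Psi^{-1}.
\end{equation}
Thus the right multiplication by $\K_1^+\K_2^+\K_3^+$ conjugates the Yang--Baxter equation for $\check\mu^\circ$ into that for $\check\mu$.
\end{proof}

\section{Twisted Yangians as $(\mu,\nu)$-deformed $\V^c(\g)$-modules}\label{sec5}

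Following \cite{Lu}, a {\em twisted Yangian} of $(\g,\theta)$ is a graded subalgebra $\B\subset\Y$ such that $\Delta\B\subset\B\ot\Y$, $\B\cap h\Y=h\B$ and $\B/h\B=U(\g[t]^\phi)$. Here $\phi(\xi t^n)=\theta\xi\,(-t)^n$. By \cite[Thms. A and B]{Lu}, all twisted Yangians of $(\g,\theta)$ are isomorphic as graded algebras. It is therefore enough to work with one of them.

Label the factors of $\Y\ot\Y$ by $1$ and $0$, and put
$$
\X(x)=\R_{10}(x)\,\K_1(x)\,\Q_{10}(x),\qquad\M(x)=\X(x)\,\K_1^+(x).
$$
The series $\log\R$ and $\log\Q$ have coefficients in $h^{-1}\Y'\ot\Y'$ and are killed by $1\ot\epsilon$. As $\Y'\cap\ker\epsilon\subset h\Y$, the coefficients of $\R$ and $\Q$ lie in $\Y'\ot\Y$. By Lemma \ref{lem_int}, the same is true of
\begin{equation}\label{Mfact}
\M=\R_{10}\cdot\K_1\Q_{10}\K_1^{-1}\cdot\K_1\K_1^+ .
\end{equation}
Let $\B$ be the smallest $\CC[h]$-subalgebra of $\Y$ such that $\M$ has coefficients in $\Y'\ot\B$. It is graded. Define
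$$
Y_\B(a,x)=(a\ot1)\M(x)\qquad\text{for }a\in V.
$$
We have $(\epsilon\ot1)\M=1$ and $\K\K^+\equiv1\bmod h^2$. So \eqref{R4} implies that, modulo $h$,
\begin{equation}\label{F}
Y_\B(\xi_r,x)=\frac1{r!}\,\frac{d^r}{dx^r}F_\xi(x),\qquad\text{where}\quad F_\xi(x)=\frac{\xi}{x-t}+\frac{\theta\xi}{x+t}.
\end{equation}

\begin{pro}
The algebra $\B$ is a twisted Yangian of $(\g,\theta)$.
\end{pro}

\begin{proof}
Let $\B^{\rm s}=\Y\cap\B[h^{-1}]$. The algebra $\B[h^{-1}]$ is generated by the components of $\X$ in the factor $0$. Since $(1\ot\Delta)\X=\R_{10'}\X_{10}\Q_{10'}$, we have $\Delta\B^{\rm s}\subset\B^{\rm s}\ot\Y$. The image of $\B^{\rm s}$ in $U(\g[t])$ is then a subbialgebra, by cocommutativity. Hence it equals $U(\mathfrak b)$ for a Lie subalgebra $\mathfrak b\subset\g[t]$.

The first equation in \eqref{RE}, expanded for $|z_1|>|z_2|$, says that the components $b$ of $\X(z_1)$ satisfy
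$$
\tau_{z_2}(b)\,\K(z_2)=\K(z_2)\,\tau_{z_2}(\phi b).
$$
This relation passes to sums and products, so it holds on $\B^{\rm s}$. Reducing it modulo $h$, we get $\mathfrak b\subset\g[t]^\phi$.

On the other hand, the image of $\B$ contains the coefficients of all $F_\xi(x)$, and they span $\g[t]^\phi$. Thus $\B$ and $\B^{\rm s}$ both have image $U(\g[t]^\phi)$. It follows that $\B^{\rm s}=\B+h\B^{\rm s}$, and so $\B^{\rm s}=\B$ by induction on the degree.
\end{proof}

Let $\widehat\B$ be the $h$-adic completion of $\B$. It acts on itself by left multiplication.

\begin{thm}\label{thm_mod}
For every $c\in\CC$, the map $Y_\B$ makes $\widehat\B$ a regular $(\mu,\nu)$-deformed $\V^c(\g)$-module.
\end{thm}

\begin{proof}
Only \eqref{comm} and \eqref{assoc} need a proof. Apply $\phi$ to the factor $1$ of the Yang--Baxter equation in the factors $2,0,1$. This gives
$$
\R_{20}(x)\Q_{12}(2x)\Q_{10}(x)=\Q_{10}(x)\Q_{12}(2x)\R_{20}(x).
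$$
Hence
$$
(\Delta\ot1)\X(x)=\R_{10}\R_{20}\,\K_1\Q_{12}(2x)\K_2\,\Q_{10}\Q_{20}=\X_{10}(x)\,\Q_{12}(2x)\,\X_{20}(x).
$$
Also, $(\tau_u\ot1)\X(x)=\X(x+u)$. Write $\X_i=\X_{i0}(z_i)$ and $\M_i=\M_{i0}(z_i)$. Then
\begin{align}
(\Delta_z\ot1)\M(z_2)&=\X_1\Q\X_2\,\K_2^+\Qt\K_1^+=\check\beta(\M_1\M_2),\label{DM}\\
(\Delta_z^{\op}\ot1)\M(z_2)&=\X_2\Q\X_1\,\K_1^+\Qt\K_2^+=\check\beta_{21}(\M_2\M_1).\nonumber
\end{align}
Since $Y(z)\nu=m(z)\beta^{-1}$, evaluating \eqref{DM} on $\beta^{-1}(a\ot b)$ gives \eqref{assoc}. By \eqref{R1}, the operator $\check\sigma$ sends the first line to the second. Therefore $\check\mu(\M_1\M_2)=\M_2\M_1$. Evaluating this on $a\ot b$ gives \eqref{comm}.
\end{proof}

\begin{lem}\label{lem_inj}
The map $\Pi\colon a\ot b\ot f\mapsto f\,Y_\B(a,z_1)Y_\B(b,z_2)$ on $V\ot V\ot\Oc$ is injective, and so is its reduction modulo $h$. In particular, $Y_\B$ is injective.
\end{lem}

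\begin{proof}
The source is separated and the target is torsion free, so it suffices to work modulo $h$. Consider the image of \eqref{Mfact} in $(A\ot U(\g[t]))[[x^{-1}]]$. As $A$ is commutative, \eqref{R2} and \eqref{Q} show that the first two factors are group-like in the factor $0$. So the image is $e^\ell\chi$, where $\ell$ has coefficients in $\m\ot\g[t]$ and $\chi-1$ has coefficients in $\m\ot1$.

A product of $n$ elements of $\mathfrak a$ annihilates $\m^{n+1}$. Hence, for $a_i\in\mathfrak a$, the series $Y_\B(a_1\cdots a_n,x)$ equals $Y_\B(a_1,x)\cdots Y_\B(a_n,x)$ up to terms of Poincar\'e--Birkhoff--Witt degree less than $n$. By \eqref{F}, the associated graded map of $\Pi$ is thus the $\Oc$-algebra homomorphism on $\operatorname{Sym}(\mathfrak a\oplus\mathfrak a)\ot\Oc$ which sends the generators to the divided derivatives of $F_\xi(z_1)$ and $F_\xi(z_2)$.

Let $\xi$ run over a basis of $\g$. These rational functions of $t$ are linearly independent over $\CC(z_1,z_2)$, as one sees from their poles at $t=z_1$ and $t=z_2$. Finitely many of them remain independent modulo $t^M$ for large $M$. They are then algebraically independent in $\operatorname{Sym}(\g[t]/t^M\g[t])\ot\CC(z_1,z_2)$, which proves the lemma.
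\end{proof}

\begin{thm}\label{thm_conv}
Let $W$ be a topologically free $\CC[[h]]$-module. The rule $Y_W(a,x)=Y_\B(a,x)|_W$ is a bijection from $\B$-module structures on $W$ to regular $(\mu,\nu)$-deformed module structures on $W$.
\end{thm}

\begin{proof}
The rule is well-defined by Theorem \ref{thm_mod}. It is injective because the coefficients of $Y_\B$ generate $\B$.

Let $Y_W$ be a regular deformed module structure, and put $Y_U=(Y_\B,Y_W)$. Let $U\subset\widehat\B\times\ndo W$ consist of the sums $\sum_nh^nu_n$, with $u_n$ in the subalgebra generated by the coefficients of all $Y_U(a,x)$. This algebra is $h$-adically separated and complete. We will show that the projection $U/hU\to\B/h\B$ is bijective. Then $U\cong\widehat\B$, and the second projection gives the required action on $W$.

We work modulo $h$. Setting $z_0=0$ in \eqref{assoc}, we get
$$
Y_U(a,x)Y_U(b,x)=Y_U(ab,x)+\sum_{d\geqslant1}x^{-d}\,Y_U(e_d,x),
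$$
where the $e_d$ have lower weight than $ab$. By induction on the weight, $U/hU$ is generated by the coefficients of the series $G_\xi(x)=Y_U(\xi_0,x)=\sum_{n\geqslant0}\xi^{(n)}x^{-n-1}$, $\xi\in\g$.

Partial fractions show that
\begin{equation}\label{FF}
[F_\xi(z_1),F_\eta(z_2)]=\frac{F_{[\xi,\eta]}(z_2)-F_{[\xi,\eta]}(z_1)}{z_1-z_2}+\frac{F_{[\xi,\theta\eta]}(z_1)+F_{[\theta\xi,\eta]}(z_2)}{z_1+z_2}.
\end{equation}
By Lemma \ref{lem_inj} and \eqref{comm}, this identity determines $\mu(\xi_0\ot\eta_0)$. Applying \eqref{comm} to $Y_U$, we find that \eqref{FF} also holds with $G$ in place of $F$.

Multiply that relation by $z_1^2-z_2^2$ and put $z_2=-z_1$. Since $\g=[\g,\g]$, we obtain $G_\xi(x)+G_{\theta\xi}(-x)=0$ for all $\xi$, that is, $(\theta\xi)^{(n)}=(-1)^n\xi^{(n)}$. Hence there is a linear map $\g[t]^\phi\to U/hU$ sending each $F_\xi(x)$ to $G_\xi(x)$. By \eqref{FF}, it is a Lie algebra homomorphism. It induces a surjection $U(\g[t]^\phi)\to U/hU$, whose composition with the projection to $\B/h\B$ is the identity. So the projection is bijective.
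\end{proof}

\begin{rem}\label{rem_Y}
Replace $\Q$, $\Qt$, $\K$ and $\K^+$ by $1$. Then $(\mu,\nu)=(\sigma,\rho)$, $\M=\R$, $F_\xi(x)=\xi/(x-t)$ and $\B=\Y$. The proofs of Theorem \ref{thm_mod}, Lemma \ref{lem_inj} and Theorem \ref{thm_conv} remain valid, with the last term of \eqref{FF} and the substitution $z_2=-z_1$ omitted. The same goes for Theorem \ref{thm_center} below. This proves the last sentence of the Main Theorem.
\end{rem}

\section{Action of the braiding maps on the quantum Feigin--Frenkel center}\label{sec6}

In this section $c=-2\kappa$. We call $w\in V$ a {\em trace} if $w(yy')=w(y'y)$ for all $y,y'\in\Y$. For example, $s$ is a trace.

\begin{thm}\label{thm_center}
The maps $\sigma,\rho,\mu,\nu$ and $\Sc$ are the identity on $\z\ot\z$. For $w\in V$, the following are equivalent:
\begin{enumerate}
\item[(a)] $w\in\z$;
\item[(b)] $w$ is a trace;
\item[(c)] $\rho(a\ot w)=\nu(a\ot w)=a\ot w$ for all $a\in V$;
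\item[(d)] $\sigma(s\ot w)=s\ot w$;
\item[(e)] $\mu(s\ot w)=s\ot w$;
\item[(f)] $[Y_\B(s,z_1),Y_\B(w,z_2)]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w$ be a trace. The crossing symmetry \eqref{cross} for $\R$ and $\Q$ gives
$$
(1\ot w)\big(\R(z-2h\kappa)^{-1}y_2\,\R(z)\big)=w(y')=(1\ot w)\big(\Q\,y_2\,\Qt\big).
$$
So $\rho$ and $\beta$ fix $a\ot w$ for all $a$, which proves (b)$\Rightarrow$(c). If $w'$ is another trace, then $w'\ot w$ is a trace on $\Y^{\ot2}$, and $\sigma$ fixes it. It is then fixed by $\mu$ and $\Sc$ as well. This proves (b)$\Rightarrow$(e), and it reduces the first assertion to (a)$\Rightarrow$(b).

If (c) holds, then $Y(a,z)w=(e^{zD}a)w$, so (a) holds. Conditions (e) and (f) are equivalent by \eqref{comm} and Lemma \ref{lem_inj}. When $z_2\to\infty$ with $z$ fixed, $\beta_{12}$ and $\beta_{21}$ tend to $1$, so (e) implies (d). It remains to deduce (b) from (a) and from (d). Let $L_{ij}$ be the entries of $L(z)$. Their coefficients generate $\Y[h^{-1}]$, so it suffices to show that
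\begin{equation}\label{wL}
w(L_{ij}\,y)=w(y\,L_{ij})\qquad\text{for all }i,j\text{ and }y\in\Y.
\end{equation}

Assume (a). The operator $\check\rho^{-1}$ commutes with left multiplication by $\Y\ot1$. Hence
$$
Y(T^+(0),z)w=T^+(z)X(z),
$$
where $X(z)$ is the matrix of functionals $y\mapsto(\pi\ot w)\check\rho^{-1}(1\ot y)$. The difference $X(z)-w$ contains only negative powers of $z$. The matrix $T^+(z)\equiv1\bmod h$ is invertible over $V[[z]]$, so (a) forces $X(z)=w$. Thus $\rho^{-1}$, and hence $\rho$, fixes $T^+(0)\ot w$. Explicitly, with $\widetilde L=L(z-2h\kappa)^{-1}$,
$$
\sum_jw(\widetilde L_{ij}\,y\,L_{jk})=\delta_{ik}\,w(y).
$$
Replace $y$ by $L_{li}y$ and sum over $i$. By \eqref{cross}, we have $\sum_i\widetilde L_{ij}L_{li}=\delta_{lj}$, and \eqref{wL} follows.

Assume (d). Since $\pi$ is irreducible, $\pi(\Y[h^{-1}])$ contains every matrix unit $e_{jk}$. Evaluating (d) on the tensor product of a preimage of $e_{jk}$ and $y$, we get
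$$
\sum_iw\big(L_{ij}\,y\,(L^{-1})_{ki}\big)=\delta_{jk}\,w(y).
$$
Replacing $y$ by $yL_{lk}$ and summing over $k$ gives \eqref{wL}.
\end{proof}

The traces form a subalgebra of $V$. The maps $\mu$ and $Y(z)\nu=m(z)\beta^{-1}$ do not depend on the level. So \eqref{comm}, \eqref{assoc} and Lemma \ref{lem_inj} give the following.

\begin{kor}\label{cor}
Let $W$ be a $(\sigma,\rho)$-deformed or $(\mu,\nu)$-deformed module of any level. Then
$$
Y_W(aw,x)=Y_W(a,x)Y_W(w,x)\qquad\text{for all }a\in V,\ w\in\z,
$$
and the coefficients of all $Y_W(w,x)$ with $w\in\z$ commute with each other. In particular, $Y_\B$ embeds the algebra $\z$ into $\widehat\B[[x^{-1}]]$, and the coefficients of the image generate a commutative subalgebra of the completed twisted Yangian.
\end{kor}

\section{Classical types and the singularity constraint}\label{sec7}

Let $\g$ be a simple Lie algebra $\sll_N$, $\mathfrak o_N$ or $\mathfrak{sp}_N$, and let $\pi$ be the vector representation with $\pi(J(\xi))=0$. Take the form $\tr\xi\eta$ in the first case and $\frac12\tr\xi\eta$ in the other two. Then $\kappa$ equals $N/2$, $N/2-1$ and $N/2+1$, respectively.

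The matrix $(\pi\ot\pi)\R(u)$ is a scalar multiple of the rational $R$-matrix $R(u)$; see \cite[Prop. 3.13]{GRW}. The scalar is fixed by \eqref{cross}, so this matrix is the normalized $R$-matrix $\overline R(u)$ of \cite{BK}. By \eqref{R1}, the matrix $T^+(u)$ satisfies the $RTT$ relation. For $\mathfrak o_N$ and $\mathfrak{sp}_N$, let the prime denote the transposition defining $\g$. The identity $\pi\omega=\pi'$ then gives $T^+(u)T^+(u+h\kappa)'=1$. We obtain a homomorphism from the dual Yangian of \cite{BK} to $V$. By the Poincar\'e--Birkhoff--Witt theorem \cite{JLY}, it is bijective modulo $h$, hence bijective.

In the same way, by \cite[Thm. 2.2]{JKMY}, the map $T^+(u)\mapsto T^+(u)\ot d(u)$ identifies the dual Yangian of $\gl_N$ with $V\ot Z$. Here $V$ is the dual Yangian of $\sll_N$, $Z=\CC[d_0,d_1,\ldots][[h]]$ and $d(u)=1-h\sum_rd_ru^r$. We extend $\sigma,\rho,\mu,\nu$ by the identity on $Z$.

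Evaluated on the products $T^+_{[n]}(u)=T_1^+(u_1)\cdots T_n^+(u_n)$, formulas \eqref{sigmarho} become those of \cite[Lemmas 4.1 and 4.2]{BK}. Relations \eqref{YS} also hold there \cite[Prop. 4.3 and proof of Prop. 4.4]{BK}. So our $\V^c(\g)$ is the Etingof--Kazhdan algebra used in \cite{BK}, whose level is $c/2$ in the symplectic case and $c$ otherwise. Thus Theorem \ref{thm_center} extends \cite[Cors. 4.11(b) and 4.12]{BK} to types $C$ and $D$. Corollary \ref{cor} applies, with the same proof, to the generalized Yangians of \cite[Thm. 5.1]{BK}.

For $\gl_N$, the center is $\z\ot Z$, so the first assertion of Theorem \ref{thm_center} holds as well. If $\theta=1$, then $\pi(\K)$ is a scalar and $(\pi\ot1)\X(x)$ is a scalar multiple of $L(x)L(-x)^{-1}$. The reflection algebra $\B(N,0)$ is the tensor product of this algebra $\B$ and a central subalgebra \cite[Sect. 3]{MR}. It becomes a $(\mu,\nu)$-deformed $\V^c(\gl_N)$-module, at every level, when $d(u)$ is sent to $\zeta(x+u)$ for a central series $\zeta\equiv1\bmod h$ in $x^{-1}$.

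We now turn to the second pair of \cite{BK}. For $\gl_N$ and $\theta=1$, the maps called $\gamma^{-1}$ and $\mu$ there are given by the transposes $\beta^\circ$ and $\mu^\circ$ of \eqref{circ}. The module map of \cite[Thm. 6.1]{BK} sends $T_1^+(0)T_2^+(0)$ to $B_1(x)\overline R(2x)B_2(x)$, where $B(x)\equiv1\bmod h$ is the generator matrix of $\B(N,0)$.

\begin{pro}\label{pro_pole}
Neither this module map nor $\beta^\circ$ is a $\CC[[h]]$-linear map with the source and target prescribed in \cite{BK}.
\end{pro}

\begin{proof}
The vector $t^+_{12}(0)t^+_{21}(0)$ of the vacuum module is divisible by $h^2$. Its prescribed image is the coefficient of $e_{12}\ot e_{21}$ in $B_1(x)\overline R(2x)B_2(x)$. This is congruent to $-h/(2x)$ modulo $h^2$, so it is not divisible by $h^2$. Similarly, $\beta^\circ$ sends $t^+_{12}(0)\ot t^+_{21}(0)$ to $-h(z_1+z_2)^{-1}\,\vac\ot\vac$ modulo $h^2$.
\end{proof}

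The construction of \cite{BK} is valid on a subalgebra, and there it also extends to all cases. For arbitrary $\g$ and $\pi$, let $V^\circ\subset V$ consist of the sums $\sum_nh^nf_n$, with $f_n$ in the subalgebra generated by the coefficients of the entries of $T^+(u)$. This module is topologically free and $D$-stable, and its elements map $\Y$ to $\CC[[h]]$. It is a $\Y$-bimodule. Since $\pi\tau_u$ is homogeneous, $\Y_d$ moves any given vector into $h^nV^\circ$ for all large $d$. Hence every operator built from left and right multiplications has a transpose on the tensor powers of $V^\circ$, whether it is integral or not.

\begin{thm}
For all $\g$, $\theta$ and $c$, formulas \eqref{YS} make $V^\circ$ an $h$-adic quantum vertex algebra. The maps $\mu^\circ$ and $\nu^\circ=\rho(\beta^\circ)^{-1}$ form a compatible pair on $V^\circ$ which satisfies the singularity constraint. The map $a\mapsto(a\ot1)\X(x)$ makes $\widehat\B$ a $(\mu^\circ,\nu^\circ)$-deformed module.
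\end{thm}

\begin{proof}
The proofs of Theorems \ref{thm_qva}, \ref{thm_pair} and \ref{thm_mod} apply with $\K^+$ and $\Qt$ replaced by $1$. This turns $\beta$ into $\beta^\circ$ and $\M$ into $\X$, which has coefficients in $\Y\ot\B$ because $\B=\B^{\rm s}$. The coefficients of $\mu^\circ$ have poles only at $z_1=\pm z_2$.
\end{proof}

The last result shows that part (3) of the Main Theorem fails for $\mu^\circ$. It also extends \cite[Lemma 4.13]{BK} to the characters of any two exterior powers of $\CC^N$.

\begin{pro}
Let $\g=\sll_N$ and $\theta=1$. If $w,w'$ are characters of graded finite-dimensional representations of $\Y$ which are irreducible over $\g$, then $\mu^\circ$ fixes $w\ot w'$. However, $\mu^\circ$ does not fix the vector $s\ot s^2\in\z\ot\z$.
\end{pro}

\begin{proof}
Put $w^x(y)=w(y\,\K(x-h\kappa))$. By \eqref{gauge}, the functional $w\ot w'$ is fixed by $\mu^\circ$ if and only if $w^{z_1}\ot w'^{z_2}$ is fixed by $\mu$. As $\K$ commutes with $\g$, it acts as a scalar on a representation which is irreducible over $\g$. The first assertion now follows from Theorem \ref{thm_center}.

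By Lemma \ref{lem_K}, the functional $(s^2)^x$ is an invertible scalar series times
$$
s^2-\frac{h}{2x-2h\kappa}\,w_0,\qquad\text{where}\quad w_0(y)=\tr\big(P\,(\pi\ot\pi)\Delta y\big).
$$
If $\mu^\circ$ fixed $s\ot s^2$, then $\mu$ would fix $s\ot w_0$, and $w_0$ would be a trace by Theorem \ref{thm_center}. But $\CC^N\ot\CC^N$ is irreducible over $\Y[h^{-1}]$, because the operators $(\pi\ot\pi)\Delta J(\xi)=-\frac h2[\xi\ot1,P]$ map each of its two nonisomorphic $\g$-components nontrivially to the other. So $w_0$ is a trace only if $P$ is a scalar, which it is not.
\end{proof}

\end{document}
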